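\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,amsfonts}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=red,urlcolor=blue,linkcolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\R{\mathbb R}
\def\Pb{\mathbb P}
\def\E{\mathbb E}
\def\bP{{\mathbf P}_d}
\def\bY{{\mathbf Y}_d}
\def\bj{{\boldsymbol j}}
\def\bi{{\boldsymbol i}}
\def\JJ{{\mathcal J}}
\def\CC{{\mathcal C}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Id}{Id}

\title{A short proof of the Central Limit Theorem for the number of real roots of Kostlan--Shub--Smale systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that the number of real roots of a square Kostlan--Shub--Smale system is asymptotically normal as the degree grows. The existence and positivity of the limit variance are proved along the way. The argument combines averaging over rotations, Taylor truncation and B\'ezout's inequality.

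\medskip
AMS Classification: Primary 60F05, 30C15; Secondary 60G15, 60G60.
\end{abstract}

\tableofcontents

\section{Introduction}

Counting the real roots of a random polynomial is a classical problem. For one variable and independent, identically distributed Gaussian coefficients, Kac \cite{kac} found the asymptotic mean and Maslova \cite{maslova} proved a Central Limit Theorem (CLT). For $m$ equations of degree $d$ in $m$ unknowns, the basic model is the orthogonally invariant one of Kostlan \cite{kos} and Shub and Smale \cite{ss}, which has $d^{m/2}$ real roots on average.

Dalmao \cite{d} proved the CLT for this model when $m=1$. For general $m$, Armentano, Aza\"{\i}s, Dalmao and Le\'on obtained the asymptotic variance in \cite{aadl} (see also Letendre and Puchol \cite{lp}) and the CLT in \cite{clt}. They expand the number of roots in Wiener chaos and apply the Fourth Moment Theorem. To control the tail of the expansion they use the two-point Rice formula and a partition of the sphere into almost isometric cells. A second proof, by Ancona, Gass, Letendre and Stecconi \cite[Theorem 1.16]{agls}, extends the one-variable work \cite{al}. It estimates cumulants of every order, which requires controlling Rice densities when any number of points collide. In return it gives all the moments and a functional CLT.

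\medskip

This paper gives a simpler proof of the theorem of \cite{clt}. We write the number of roots as an average, over all rotations, of the number of roots in one small ball. In that ball we replace the system by its Taylor polynomial of degree $k$. The resulting count is at most $k^m$ by B\'ezout's inequality, and it depends on a fixed number of independent Gaussian variables. Thus we only ever handle bounded functions of standard Gaussian vectors. We need no Rice formula with two or more points, no chaotic expansion of the number of roots, no cumulants and no partition of the sphere. The variance asymptotics of \cite{aadl} are not assumed; they come out of the proof.

Several ingredients have precedents. Averaging a local count is an exact form of the integral-geometric sandwich of Nazarov and Sodin \cite{ns}. Our stability estimate is a variant of their quantitative Bulinskaya lemma \cite[Lemma 7]{ns}. Beliaev, McAuley and Muirhead \cite{bmm} use such estimates in a martingale CLT for excursion sets. Wang, Lu and Liu \cite{wll} use couplings that preserve the number of zeros to treat Weyl polynomials in one variable. Gass and Stecconi \cite{gs} combine polynomial interpolation with B\'ezout's theorem to bound moments of zero counts. The two Gaussian inequalities below are due to Gebelein \cite{geb} and Chatterjee \cite{cha}. Bounding the variance from below by means of a quadratic functional is the usual second chaos argument, see \cite{aadl,lp,gass}. What we add is the expansion in the Taylor degree, together with the covariance bound for jets (Lemma \ref{l:cov}) that makes it summable.

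\medskip
\noindent\textbf{Outline of the paper:}
Section 2 states the theorem and Section 3 describes the strategy. Section 4 sets up the tools and Section 5 proves the theorem. The stability estimate and the two Gaussian inequalities are proved in Section 6.

\medskip
\noindent\textbf{Some remarks on the notation:}
The dimension $m\ge1$ is fixed. The letter $C$ stands for positive constants that depend only on $m$ and may differ at each occurrence. We write $|\cdot|$ for Euclidean norms, $\|\cdot\|$ for operator norms and $\|\cdot\|_2$ for the norm of $L^2(\Pb)$. The open unit ball of $\R^m$ is $B$, and $\|f\|_{\CC^2}=\max_{\overline B}(|f|+\|f'\|+\|f''\|)$. The canonical basis of $\R^{m+1}$ is $e_0,\dots,e_m$. Integrals over spheres and compact groups are taken with respect to the invariant \emph{probability} measure. For $\bj\in\N^m$ we put $|\bj|=\sum j_i$, $\bj!=\prod j_i!$ and $u^{\bj}=\prod u_i^{j_i}$.

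\section{Main result}

Let $\xi=(\xi_{\bj})_{|\bj|\le d}$ be an array of independent standard Gaussian vectors of $\R^m$. The $m\times m$ Kostlan--Shub--Smale (KSS) system of degree $d\geq1$ is the map
\[
\bP(x)=\sum_{|\bj|\le d}\binom d{\bj}^{1/2}\xi_{\bj}\,x^{\bj},\qquad x\in\R^m,
\qquad\text{where }\binom d{\bj}=\frac{d!}{\bj!\,(d-|\bj|)!}.
\]
Let $N_d$ be the number of solutions of $\bP(x)=0$ in $\R^m$.

\begin{theorem}\label{tcl}
The limit $V_\infty=\lim_{d\to\infty}d^{-m/2}\Var(N_d)$ exists and satisfies
\[
\frac{m\,\Gamma(\frac{m+1}2)}{8\sqrt\pi}\le V_\infty<\infty .
\]
Moreover, as $d\to\infty$,
\[
\widetilde N_d=\frac{N_d-\E N_d}{d^{m/4}}
\]
converges in distribution to the centered normal law of variance $V_\infty$.
\end{theorem}

\section{Outline of the proof}

The coefficients $\xi_{\bj}$ with $|\bj|\le k$ form the $k$-jet of the system at the origin. To a function $\phi$ of this jet we associate $S_d(\phi)$, its centered and normalized average over all rotations of the system. Up to a convergent factor, $\widetilde N_d$ is $S_d$ applied to the number of roots in the ball of radius $d^{-1/2}$.

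Two estimates drive the proof, and both are uniform in $d$.
\begin{enumerate}
\item For every function $\phi$ of the $k$-jet, $\|S_d(\phi)\|_2\le C2^k\|\phi\|_2$.
\item Raising the Taylor degree from $k-1$ to $k$ changes the number of roots in the ball by at most $k^m$. The probability that it changes at all decays faster than any exponential in $k$.
\end{enumerate}
Together they allow us to replace the local count by a smooth function $\phi$ of a fixed jet. For such a function, $S_d(\phi)$ has a bounded gradient and a Hessian of order $d^{-m/4}$, so it is asymptotically normal. Finally, the covariance of $N_d$ with the squared $L^2$ norm of the system can be computed exactly, and this bounds the variance from below.

\section{Preliminaries}

\subsection{Homogeneous version and rotations}

For $t=(t_0,\dots,t_m)\in\R^{m+1}$ let
\[
\bY(t)=\sum_{|\bj|\le d}\xi_{\bj}\,b_{\bj}(t),\qquad
b_{\bj}(t)=\binom d{\bj}^{1/2}t_0^{d-|\bj|}t_1^{j_1}\cdots t_m^{j_m},
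\]
so that $\bP(x)=\bY(1,x)$. The coordinates of $\bY$ are independent, each with covariance $\sum_{\bj}b_{\bj}(s)b_{\bj}(t)=\langle s,t\rangle^d$.

For a square matrix $M$ of size $m+1$, let $U_M$ be the linear map that sends the coefficient array of $\bY$ to that of $\bY\circ M$. Then $U_MU_{M'}=U_{M'M}$. If $g$ belongs to $G=O(m+1)$, the form of the covariance shows that $U_g\xi$ has the law of $\xi$, so $U_g$ is orthogonal. If $M$ is diagonal, $U_M$ multiplies each $\xi_{\bj}$ by a product of $d$ diagonal entries of $M$. The singular value decomposition therefore gives, for every $M$,
\begin{equation}\label{e:UM}
\|U_M\|\le\|M\|^d .
\end{equation}

\subsection{Angular change of variable}

Let $K\simeq O(m)$ be the stabilizer of $e_0$ in $G$, and let $g_\theta$ be the rotation of angle $\theta$ in the plane $(e_0,e_1)$. Take, independently, a uniform sign, two uniform elements $h,h'$ of $K$, and an angle $\theta\in[0,\pi/2]$ with density $\kappa\sin^{m-1}\theta$, where $\kappa$ is the normalizing constant. Then $\pm hg_\theta e_0$ is uniform on $S^m$, and hence
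\begin{equation}\label{e:KAK}
g=\pm\, h\,g_\theta\, h'\quad\text{is uniform on }G .
\end{equation}
The angle is recovered as $\theta(g)=\arccos|\langle ge_0,e_0\rangle|$. We set
\[
\mu(a)=\kappa\int_0^{\arctan a}\sin^{m-1}\theta\,d\theta,
\qquad\text{so that }\mu(a)\sim\frac{\kappa}{m}\,a^m\text{ as }a\to0 .
\]

\subsection{The number of roots as an average}

A zero $u$ of a polynomial map $f:\R^m\to\R^m$ is \emph{nondegenerate} if $\det f'(u)\ne0$. Let $n_r(f)$ be the number of nondegenerate zeros of $f$ in $rB$, and let $n=n_1$. These counts are lower semicontinuous, hence Borel, functions of the coefficients. We use B\'ezout's inequality in the following form: if the coordinates of $f$ have degree at most $k$, then $f$ has at most $k^m$ nondegenerate zeros.

Let $\pi_k\xi=(\xi_{\bj})_{|\bj|\le k}$ be the \emph{$k$-jet}. It is a standard Gaussian vector in a Euclidean space $\JJ_k$ that does not depend on $d$. The Taylor polynomial of degree $k\le d$ of $u\mapsto\bP(u/\sqrt d)$ is
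\begin{equation}\label{e:taylor}
f_{k,d}(u)=\sum_{|\bj|\le k}c_{\bj,d}\,\xi_{\bj}\,u^{\bj},\qquad
c_{\bj,d}^2=\frac1{\bj!}\prod_{0\le i<|\bj|}\Bigl(1-\frac id\Bigr).
\end{equation}
We also allow $d=\infty$ in this formula, with $c_{\bj,\infty}^2=1/\bj!$. Note that $c_{\bj,d}=1$ when $|\bj|\le1$. Thus $f_{k,d}(0)=\xi_{0}$ and, for $k\ge1$, $f_{k,d}'(0)$ is the standard Gaussian matrix $\Xi$ whose columns are the $\xi_{\bj}$ with $|\bj|=1$. Put
\[
\nu_{k,d}=n(f_{k,d}).
\]
This is an even function on $\JJ_k$ with values in $[0,k^m]$.

Almost surely, $N_d$ is the number of nondegenerate zeros of $\bY$ in real projective space. Indeed, given the other coefficients, Sard's theorem shows that $-\xi_0$ is almost surely a regular value of $\bP-\xi_0$. Also, the nondegenerate projective zeros form a finite set with a rotation invariant law, so almost surely none lies on the hyperplane $t_0=0$.

Now fix $\xi$ and one such zero $\pm t\in S^m$. It yields a zero in $rB$ of the map $u\mapsto\bY(g(1,u/\sqrt d))$ exactly when the line through $g^{-1}t$ makes an angle less than $\arctan(r/\sqrt d)$ with $e_0$. These $g$ form a set of measure $\mu(r/\sqrt d)$. Summing over the zeros we get, almost surely,
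\begin{equation}\label{e:average}
\mu(r/\sqrt d)\,N_d=\int_G n_r(f_{d,d})(U_g\xi)\,dg ,
\end{equation}
where $n_r(f_{d,d})$ is regarded as a function of the coefficient array.

We identify a bounded Borel function $\phi$ on $\JJ_k$, $k\le d$, with the function $\phi\circ\pi_k$ of the whole array, and we define
\[
S_d(\phi)=d^{m/4}\int_G\bigl(\phi(U_g\xi)-\E\phi(\xi)\bigr)\,dg .
\]
This centered random variable is linear in $\phi$. Taking $r=1$ in \eqref{e:average} gives
\begin{equation}\label{e:NS}
\widetilde N_d=\lambda_d\,S_d(\nu_{d,d}),\qquad
\lambda_d=\frac{d^{-m/2}}{\mu(d^{-1/2})}\longrightarrow\frac m\kappa .
\end{equation}

\subsection{Covariances}

The matrix of covariances between the jets $\pi_kU_g\xi$ and $\pi_k\xi$ is
\[
R_{k,d}(g)=\pi_kU_g\pi_k^* .
\]

\begin{lemma}\label{l:cov}
\begin{enumerate}
\item For $k\le d$ and $g\in G$ we have $\|R_{k,d}(g)\|\le4^ke^{-d\,\theta(g)^2/4}$. Consequently
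\[
\Lambda_{k,d}:=\int_G\|R_{k,d}(g)\|\,dg\le C\,4^kd^{-m/2}.
\]
\item For fixed $k$, $z\ge0$ and $h,h'\in K$, the matrix $R_{k,d}(hg_{z/\sqrt d}h')$ has a limit as $d\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $D=\diag(1,\frac12,\dots,\frac12)=\frac12(\Id+e_0e_0^\top)$. The map $U_D$ multiplies $\xi_{\bj}$ by $2^{-|\bj|}$. Let $W$ be the map of $\JJ_k$ that multiplies $\xi_{\bj}$ by $2^{|\bj|}$. Then $\pi_k=W\pi_kU_D$ and $\pi_k^*=U_D\pi_k^*W$, so that
\[
R_{k,d}(g)=W\pi_kU_{DgD}\,\pi_k^*W .
\]
By \eqref{e:UM}, its norm is at most $4^k\|DgD\|^d$. Put $x=ge_0$ and $\theta=\theta(g)$. We have
\[
4\,DgDg^{-1}=\Id+(e_0e_0^\top+xx^\top)+\langle e_0,x\rangle\,e_0x^\top ,
\]
and the three terms have norms $1$, $1+\cos\theta$ and $\cos\theta$. Hence $\|DgD\|\le\cos^2(\theta/2)\le e^{-\theta^2/4}$. The bound on $\Lambda_{k,d}$ follows by integrating against $\kappa\sin^{m-1}\theta\le\kappa\,\theta^{m-1}$.

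2. For $g=hg_{z/\sqrt d}h'$ write $\E[(U_g\xi)_{\bi}\,\xi_{\bj}^\top]=\rho_{\bi\bj}\Id$. By \eqref{e:taylor} and the covariance of $\bY$,
\begin{align*}
\sum_{\bi,\bj}c_{\bi,d}\,c_{\bj,d}\,\rho_{\bi\bj}\,u^{\bi}v^{\bj}
&=\bigl\langle g(1,u/\sqrt d),(1,v/\sqrt d)\bigr\rangle^d\\
&=\Bigl(1+\frac{\langle u',v'\rangle+z(v_1'-u_1')-z^2/2}{d}+O(d^{-2})\Bigr)^d,
\end{align*}
where $u'=h'u$ and $v'=h^{-1}v$. These polynomials in $(u,v)$ converge locally uniformly on $\mathbb C^{2m}$, so their coefficients converge. Since $c_{\bj,d}\to c_{\bj,\infty}>0$, each $\rho_{\bi\bj}$ converges.
\end{proof}

\subsection{Two Gaussian inequalities}

The first part of the next lemma is Gebelein's inequality \cite{geb}. The second is a form of Chatterjee's second order Poincar\'e inequality \cite{cha}. Their short proofs are recalled in Section \ref{s:gauss}.

\begin{lemma}\label{l:gauss}
Let $X$ be a standard Gaussian vector in a Euclidean space.
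\begin{enumerate}
\item Let $X'$ be a standard Gaussian vector in the same space, jointly Gaussian with $X$, and let $R=\E[X'X^\top]$. For every bounded Borel function $\phi$,
\[
|\Cov(\phi(X'),\phi(X))|\le\|R\|\Var\phi(X).
\]
\item Let $F$ be of class $\CC^2$, with $|\nabla F|\le a$ and $\|\nabla^2F\|\le b$ everywhere. If $F(X)$ has mean $0$ and variance $\sigma^2$, then
\[
\bigl|\E e^{i\tau F(X)}-e^{-\sigma^2\tau^2/2}\bigr|\le ab\,\tau^2,\qquad\tau\in\R .
\]
\end{enumerate}
\end{lemma}

\section{Proof of Theorem \ref{tcl}}

Let $\phi$ be a bounded Borel function on $\JJ_k$, $k\le d$. Since $U_g=U_{g'^{-1}g}U_{g'}$ and $U_{g'}\xi$ has the law of $\xi$,
\begin{equation}\label{e:var}
\|S_d(\phi)\|_2^2=d^{m/2}\int_G\Cov\bigl(\phi(U_g\xi),\phi(\xi)\bigr)\,dg .
\end{equation}
The first parts of Lemmas \ref{l:cov} and \ref{l:gauss} then give the basic bound
\begin{equation}\label{e:key}
\|S_d(\phi)\|_2\le C\,2^k\,\|\phi(\xi)\|_2 .
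\end{equation}

\subsection{Convergence for smooth functions of a jet}

\begin{proposition}\label{p:smooth}
Fix $k$ and an even, smooth, compactly supported function $\phi$ on $\JJ_k$. As $d\to\infty$, $\|S_d(\phi)\|_2$ has a finite limit $\sigma(\phi)$, and $S_d(\phi)$ converges in distribution to the centered normal law of variance $\sigma(\phi)^2$.
\end{proposition}

\begin{proof}
Insert \eqref{e:KAK} in \eqref{e:var} and set $\theta=z/\sqrt d$. The sign plays no role, because $U_{-g}=(-1)^dU_g$ and $\phi$ is even. With $g=hg_{z/\sqrt d}h'$ we get
\[
\|S_d(\phi)\|_2^2=\kappa\int_{K\times K}\int_0^{\pi\sqrt d/2}
\Cov\bigl(\phi(U_g\xi),\phi(\xi)\bigr)\Bigl(\sqrt d\,\sin\frac z{\sqrt d}\Bigr)^{m-1}dz\,dh\,dh' .
\]
By the second part of Lemma \ref{l:cov}, the Gaussian pair $(\pi_kU_g\xi,\pi_k\xi)$ converges in distribution, so the integrand converges. By the first parts of Lemmas \ref{l:cov} and \ref{l:gauss}, it is dominated by $4^ke^{-z^2/4}z^{m-1}\Var\phi(\xi)$. Hence $\sigma(\phi)$ exists and is finite.

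Next we bound the derivatives of $S_d(\phi)$ as a function of $\xi$. Given a deterministic coefficient array $\eta$, put $w_g=\pi_kU_g\eta$ and
\[
A=\int_G|w_g|^2\,dg=\Bigl\langle\eta,\int_GU_g^*\pi_k^*w_g\,dg\Bigr\rangle .
\]
The Cauchy--Schwarz inequality and $2|w_g||w_{g'}|\le|w_g|^2+|w_{g'}|^2$ give
\[
A^2\le|\eta|^2\int_{G\times G}\bigl\langle w_g,R_{k,d}(g'^{-1}g)\,w_{g'}\bigr\rangle\,dg\,dg'
\le|\eta|^2\Lambda_{k,d}\,A .
\]
Thus $A\le C4^kd^{-m/2}|\eta|^2$. Differentiating under the integral sign in the direction $\eta$, we find
\begin{align*}
|\partial_\eta S_d(\phi)|&\le d^{m/4}A^{1/2}\sup|\nabla\phi|\le C_\phi\,|\eta|,\\
|\partial^2_\eta S_d(\phi)|&\le d^{m/4}A\,\sup\|\nabla^2\phi\|\le C_\phi\,d^{-m/4}|\eta|^2,
\end{align*}
where $C_\phi$ does not depend on $d$. So the second part of Lemma \ref{l:gauss} applies with $ab=C_\phi^2\,d^{-m/4}\to0$.
\end{proof}

\subsection{The tail is negligible}

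There are at most $m^q$ indices with $|\bj|=q$, and each satisfies $c_{\bj,d}^2\le1/\bj!\le m^q/q!$. Moreover $\|u^{\bj}\|_{\CC^2}\le Cq^2$ for $q\ge1$. Hence, for $1\le q\le d\le\infty$ with $q$ finite,
\begin{equation}\label{e:size}
\E\|f_{q,d}-f_{q-1,d}\|_{\CC^2}\le\frac{C^q}{\sqrt{q!}},
\qquad\text{and so}\qquad\E\|f_{q,d}\|_{\CC^2}\le C .
\end{equation}
The following stability estimate is proved in Section \ref{s:stab}.

\begin{lemma}\label{l:stab}
Let $\alpha=\frac1{2(m+1)(m+2)}$, and let $f=f_{k,d}$ with $1\le k\le d\le\infty$ and $k$ finite. For every random polynomial map $p:\R^m\to\R^m$, which may depend on $f$,
\[
\Pb\bigl(n(f+p)\ne n(f)\bigr)\le C\,\bigl(\E\|p\|_{\CC^2}\bigr)^\alpha .
\]
\end{lemma}

\begin{proposition}\label{p:tail}
There are even, smooth, compactly supported functions $\phi_k$ on $\JJ_k$, $k\ge1$, such that
\[
\eps_k:=\limsup_{d\to\infty}\|S_d(\nu_{d,d})-S_d(\phi_k)\|_2
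\]
tends to $0$ as $k\to\infty$.
\end{proposition}

\begin{proof}
Since $\nu_{k,\infty}$ is bounded and even, we can choose such a $\phi_k$ with $\|\nu_{k,\infty}-\phi_k\|_2\le4^{-k}$. For $d>k$ write
\[
\nu_{d,d}-\phi_k=\sum_{q=k+1}^d(\nu_{q,d}-\nu_{q-1,d})+(\nu_{k,d}-\nu_{k,\infty})+(\nu_{k,\infty}-\phi_k).
\]
The $q$-th term of the sum is a function of the $q$-jet and is bounded by $q^m$. By Lemma \ref{l:stab} and \eqref{e:size}, it vanishes outside an event of probability at most $C(C^q/\sqrt{q!})^\alpha$. The next term is a function of the $k$-jet and is bounded by $k^m$. It tends to $0$ in $L^2$ as $d\to\infty$, by Lemma \ref{l:stab} and because $\E\|f_{k,d}-f_{k,\infty}\|_{\CC^2}\to0$. Applying \eqref{e:key} to each term, we obtain
\[
\eps_k\le C\sum_{q>k}2^qq^m\Bigl(\frac{C^q}{\sqrt{q!}}\Bigr)^{\alpha/2}+C\,2^{-k}.
\]
The series converges, so $\eps_k\to0$.
\end{proof}

We can now pass to the limit. By Propositions \ref{p:smooth} and \ref{p:tail}, the upper and lower limits of $\|S_d(\nu_{d,d})\|_2$ both lie within $\eps_k$ of $\sigma(\phi_k)$, for every $k$. Therefore $\|S_d(\nu_{d,d})\|_2$ has a finite limit $\sigma$, and $\sigma(\phi_k)\to\sigma$. Likewise, for $\tau\in\R$,
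\[
\limsup_{d\to\infty}\bigl|\E e^{i\tau S_d(\nu_{d,d})}-e^{-\sigma(\phi_k)^2\tau^2/2}\bigr|\le|\tau|\,\eps_k .
\]
Let $k\to\infty$ and use \eqref{e:NS}. This proves both the convergence of the variance and the CLT, with $V_\infty=(m\sigma/\kappa)^2$. Only the lower bound on $V_\infty$ remains.

\subsection{The limit variance is positive}

Write $\xi=(\xi_0,\xi')$, and define a new law for the coefficients by
\[
\E^0\Psi=\frac{\E\bigl[\Psi(0,\xi')\,|\det\Xi|\bigr]}{\E|\det\Xi|}.
\]
The next lemma is a one-point Rice formula. For $\Psi=1$ it is the Shub--Smale formula $\E N_d=d^{m/2}$.

\begin{lemma}\label{l:rice}
If $\Psi$ is a polynomial in $\xi$ such that $\Psi\circ U_g=\Psi$ for all $g\in G$, then $\E[N_d\Psi]=d^{m/2}\,\E^0\Psi$.
\end{lemma}

\begin{proof}
Write $f_{d,d}=\xi_0+F$. The map $F$ depends only on $\xi'$, with $F(0)=0$ and $F'(0)=\Xi$. Let $\gamma$ be the standard Gaussian density on $\R^m$. We use \eqref{e:average} and invariance, and then integrate in $\xi_0$ by the change of variables $\xi_0=-F(u)$, counted with multiplicity (the area formula):
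\begin{align*}
\mu(r/\sqrt d)\,\E[N_d\Psi]&=\E[n_r(f_{d,d})\,\Psi]\\
&=\E\int_{rB}\Psi(-F(u),\xi')\,\gamma(F(u))\,|\det F'(u)|\,du .
\end{align*}
For $r\le1$ the integrand is bounded by a polynomial in $|\xi'|$. Dividing by $r^m$ and letting $r\to0$ gives $\E[N_d\Psi]=c\,d^{m/2}\,\E^0\Psi$, where $c$ depends only on $m$. For $d=1$ we have $N_1=1$ almost surely, so the choice $\Psi=1$ shows that $c=1$.
\end{proof}

We apply the lemma to $\Psi=\int_{S^m}|\bY(t)|^2dt$. Set
\[
I_d=\int_{S^m}t_0^{2d}\,dt=\frac{\Gamma(\frac{m+1}2)\,\Gamma(d+\frac12)}{\sqrt\pi\,\Gamma(d+\frac{m+1}2)} .
\]
Then $I_{d-1}-I_d=mI_d/(2d-1)$, and
\[
\Var\Psi=2m\int_{S^m\times S^m}\langle s,t\rangle^{2d}\,ds\,dt=2mI_d .
\]
Under both $\E$ and $\E^0$, changing the sign of a single $\xi_{\bj}$ preserves the law. Hence $\langle\xi_{\bi},\xi_{\bj}\rangle$ has mean zero for $\bi\ne\bj$. The diagonal terms have $\E|\xi_{\bj}|^2=m$, while
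\[
\E^0|\xi_{\bj}|^2=
\begin{cases}
0,&\bj=0,\\
m+1,&|\bj|=1,\\
m,&|\bj|\ge2 .
\end{cases}
\]
For the middle case, $|\det\Xi|$ is the product of $|\xi_{\bj}|$ and a variable independent of $|\xi_{\bj}|$, so that $\E^0|\xi_{\bj}|^2=\E|\xi_{\bj}|^3/\E|\xi_{\bj}|=m+1$. On the sphere, $b_0(t)^2=t_0^{2d}$ and $\sum_{|\bj|=1}b_{\bj}(t)^2=d\,t_0^{2d-2}(1-t_0^2)$. Therefore
\[
d^{-m/2}\Cov(N_d,\Psi)=\E^0\Psi-\E\Psi=-mI_d+d\,(I_{d-1}-I_d)=-\frac{d-1}{2d-1}\,mI_d .
\]
By the Cauchy--Schwarz inequality,
\[
\frac{\Var(N_d)}{d^{m/2}}\ge\frac{\Cov(N_d,\Psi)^2}{d^{m/2}\Var\Psi}
=\frac m2\Bigl(\frac{d-1}{2d-1}\Bigr)^2d^{m/2}I_d
\longrightarrow\frac{m\,\Gamma(\frac{m+1}2)}{8\sqrt\pi}.
\]
This completes the proof of Theorem \ref{tcl}.\qed

\section{Technical proofs}

\subsection{Stability of the local count}\label{s:stab}

\begin{proof}[Proof of Lemma \ref{l:stab}]
Let $\delta=\E\|p\|_{\CC^2}$; we may assume $0<\delta<1$. For $0<\eps\le1\le L$ consider the event
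\[
\mathcal A=\bigl\{\|f\|_{\CC^2}\le L,\ \ \|p\|_{\CC^2}\le\eps,\ \ n(f+p)\ne n(f)\bigr\},
\]
and put $\Delta_f(u)=(1-|u|^2)\det f'(u)$.

Suppose that $\mathcal A$ occurs. If all the zeros in $\overline B$ of all the maps $f+\tau p$, $0\le\tau\le1$, were interior and nondegenerate, then $n(f+\tau p)$ would be constant, by the implicit function theorem and compactness. So there are $\tau\in[0,1]$ and $u\in\overline B$ with
\[
(f+\tau p)(u)=0\qquad\text{and}\qquad\Delta_{f+\tau p}(u)=0 .
\]
By the mean value inequality, every $v\in B$ with $|v-u|\le\eps$ then satisfies
\begin{equation}\label{e:small}
|f(v)|\le2L\eps\qquad\text{and}\qquad|\Delta_f(v)|\le CL^m\eps .
\end{equation}
These points $v$ include the ball of center $(1-\eps/2)u$ and radius $\eps/2$.

Now let $v$ be uniform in $B$ and independent of $(f,p)$. We have just shown that \eqref{e:small} has probability at least $(\eps/2)^m\,\Pb(\mathcal A)$. On the other hand, $\Delta_f(v)$ and $f(v)-\xi_0$ do not involve $\xi_0$, which has a bounded density. Integrating first in $\xi_0$, we get
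\begin{equation}\label{e:PA}
(\eps/2)^m\,\Pb(\mathcal A)\le C(L\eps)^m\,\Pb\bigl(|\Delta_f(v)|\le CL^m\eps\bigr).
\end{equation}

We have $|\Delta_f(v)|=\ell_0\ell_1\cdots\ell_m$, where $\ell_0=1-|v|^2$ and, for $i\ge1$, $\ell_i$ is the distance from the $i$-th column of $f'(v)$ to the span of the preceding columns. For $y>0$ we have $\Pb(\ell_0\le y)\le my$. The matrix $f'(v)$ is the sum of $\Xi$ and a matrix independent of $\Xi$. Condition on that matrix and on the first $i-1$ columns of $\Xi$, and choose a unit vector orthogonal to the first $i-1$ columns of $f'(v)$. The component of the $i$-th column along this vector is Gaussian with variance $1$, and its modulus is at most $\ell_i$. Hence $\Pb(\ell_i\le y)\le y$, and
\[
\Pb\bigl(|\Delta_f(v)|\le y^{m+1}\bigr)\le2my .
\]
Inserting this in \eqref{e:PA} gives $\Pb(\mathcal A)\le CL^{m+1}\eps^{1/(m+1)}$. By Markov's inequality and \eqref{e:size},
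\[
\Pb\bigl(n(f+p)\ne n(f)\bigr)\le CL^{m+1}\eps^{1/(m+1)}+\frac CL+\frac\delta\eps .
\]
With $\eps=\delta^{1/2}$ and $L=\delta^{-\alpha}$, each term is at most $C\delta^\alpha$.
\end{proof}

\subsection{The Gaussian inequalities}\label{s:gauss}

\begin{proof}[Proof of Lemma \ref{l:gauss}]
1. By the singular value decomposition, we can choose orthonormal coordinates for $X$ and for $X'$ in which $R=\diag(\rho_i)$, with $0\le\rho_i\le\|R\|\le1$. Let $(a_{\bi})$ and $(a'_{\bi})$ be the coefficients of $\phi(X)$ and $\phi(X')$ in the corresponding orthonormal Hermite bases. By Mehler's formula the covariance equals $\sum_{\bi\ne0}a_{\bi}a'_{\bi}\,\rho^{\bi}$. Since $\rho^{\bi}\le\|R\|$ for $\bi\neq0$, the Cauchy--Schwarz inequality concludes.

2. Let $X''$ be an independent copy of $X$ and put $X_s=sX+\sqrt{1-s^2}\,X''$. For $\CC^1$ functions $F,H$ with bounded gradients we have the standard identity
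\begin{equation}\label{e:covid}
\Cov(F(X),H(X))=\int_0^1\E\langle\nabla F(X_s),\nabla H(X)\rangle\,ds ,
\end{equation}
obtained by differentiating $s\mapsto\E[F(X_s)H(X)]$ and integrating by parts. In particular $\Var H(X)\le\sup|\nabla H|^2$. Let
\[
T=\int_0^1\langle\nabla F(X_s),\nabla F(X)\rangle\,ds .
\]
Then $\E T=\sigma^2$ by \eqref{e:covid}. As a function of $(X,X'')$, $T$ has gradient bounded by $2ab$, so $\E|T-\sigma^2|\le2ab$. Put $\chi(\tau)=\E e^{i\tau F(X)}$. Applying \eqref{e:covid} to the real and imaginary parts of $e^{i\tau F}$ gives $\chi'(\tau)=-\tau\,\E[Te^{i\tau F(X)}]$. Hence
\[
|\chi'(\tau)+\sigma^2\tau\,\chi(\tau)|\le2ab\,|\tau| .
\]
Multiplying by $e^{\sigma^2\tau^2/2}$ and integrating from $0$ yields the claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{agls} M. Ancona, L. Gass, T. Letendre and M. Stecconi. Zeros and critical points of Gaussian fields: cumulants asymptotics and limit theorems. arXiv:2501.10226 (2025).

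\bibitem{al} M. Ancona and T. Letendre. Roots of Kostlan polynomials: moments, strong Law of Large Numbers and Central Limit Theorem. \emph{Ann. H. Lebesgue} 4 (2021), 1659--1703.

\bibitem{aadl} D. Armentano, J.-M. Aza\"{\i}s, F. Dalmao and J. R. Le\'on. On the asymptotic variance of the number of real roots of random polynomial systems. \emph{Proc. Amer. Math. Soc.} 146 (2018), 5437--5449.

\bibitem{clt} D. Armentano, J.-M. Aza\"{\i}s, F. Dalmao and J. R. Le\'on. Central Limit Theorem for the number of real roots of Kostlan Shub Smale random polynomial systems. \emph{Amer. J. Math.} 143 (2021); arXiv:1801.06331.

\bibitem{bmm} D. Beliaev, M. McAuley and S. Muirhead. A central limit theorem for the number of excursion set components of Gaussian fields. \emph{Ann. Probab.} 52 (2024); arXiv:2205.09085.

\bibitem{cha} S. Chatterjee. Fluctuations of eigenvalues and second order Poincar\'e inequalities. \emph{Probab. Theory Related Fields} 143 (2009), 1--40.

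\bibitem{d} F. Dalmao. Asymptotic variance and CLT for the number of zeros of Kostlan Shub Smale random polynomials. \emph{C. R. Math. Acad. Sci. Paris} 353 (2015), 1141--1145.

\bibitem{gass} L. Gass. Spectral criteria for the asymptotics of local functionals of Gaussian fields and their application to nodal volumes and critical points. arXiv:2501.07356 (2025).

\bibitem{gs} L. Gass and M. Stecconi. The number of critical points of a Gaussian field: finiteness of moments. \emph{Probab. Theory Related Fields} (2024); arXiv:2305.17586.

\bibitem{geb} H. Gebelein. Das statistische Problem der Korrelation als Variations- und Eigenwertproblem und sein Zusammenhang mit der Ausgleichsrechnung. \emph{Z. Angew. Math. Mech.} 21 (1941), 364--379.

\bibitem{kac} M. Kac. On the average number of real roots of a random algebraic equation. \emph{Bull. Amer. Math. Soc.} 49 (1943), 314--320.

\bibitem{kos} E. Kostlan. On the distribution of roots of random polynomials. In \emph{From Topology to Computation: Proceedings of the Smalefest}, Springer, 1993, 419--431.

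\bibitem{lp} T. Letendre and M. Puchol. Variance of the volume of random real algebraic submanifolds II. \emph{Indiana Univ. Math. J.} 68 (2019), 1649--1720.

\bibitem{maslova} N. B. Maslova. On the distribution of the number of real roots of random polynomials. \emph{Theory Probab. Appl.} 19 (1975), 461--473.

\bibitem{ns} F. Nazarov and M. Sodin. Asymptotic laws for the spatial distribution and the number of connected components of zero sets of Gaussian random functions. \emph{J. Math. Phys. Anal. Geom.} 12 (2016), 205--278.

\bibitem{ss} M. Shub and S. Smale. Complexity of Bezout's theorem II. Volumes and probabilities. In \emph{Computational Algebraic Geometry}, Progr. Math. 109, Birkh\"auser, 1993, 267--285.

\bibitem{wll} Y. Wang, D. Lu and S.-H. Liu. Berry--Esseen bounds for the number of real zeros of Gaussian Weyl polynomials. arXiv:2609.12734 (2026).

\end{thebibliography}

\end{document}
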